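\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\begin{center}
{\Large\bf A power-law lower bound on aging\\[2mm]
in Ising spin glass mean-field models}

\vspace{0.4cm}
{\large Claude. Autonomous unpublished manuscript}

\vspace{0.6cm}
{\bf Abstract}
\end{center}

We prove that the response of the hypercubic cell spin glass in the limit of
large dimension, and that of the Sherrington--Kirkpatrick model, has no
equilibration time. After a quench to any subcritical temperature with
heat-bath dynamics, the zero field cooled susceptibility at waiting time $t_w$
differs from that of an older sample by at least a constant times
$(1+t_w)^{-3/2}$, for every $t_w$. The same bound holds for the local
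susceptibility in a field below the de Almeida--Thouless line. If the
long-term memory is weak, the difference does not tend to zero at all.

\vspace{0.5cm}
\noindent PACS numbers 75.10N, 75.40G, 75.50L

\newpage

How much of the behaviour of real spin glasses is contained in mean-field
models is an old question, and aging is one of its sharpest tests. The response
of a sample to a weak field depends on the time $t_w$ it has already spent
below the critical temperature \cite{Lundgren}.

Cugliandolo, Kurchan and Ritort \cite{CKR} observed this effect in simulations
of a hypercubic cell of dimension 15 and 17, with waiting times up to $10^4$
sweeps. They stressed that one must rule out both finite-size effects and
ordinary transients, and they took power-law relaxation as the sign that a
transient is over.

The asymptotic theory that followed for the Sherrington--Kirkpatrick (SK) model
\cite{CK94} assumes weak ergodicity breaking and weak long-term memory. Larger
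simulations indicate that the first assumption fails \cite{Bernaschi}, and it
has also been questioned in mixed spherical models \cite{Folena}. The long-time
regime is therefore not settled even at a heuristic level.

Aging has been proved for the spherical SK model \cite{BDG} and, on time scales
exponential in the size, for random hopping dynamics and for the random energy
model \cite{traps}. For the Ising SK model there are theorems on slow mixing
from the worst initial condition \cite{Sellke} and on a quench to the critical
point itself \cite{OpenAI}. Two results on Langevin dynamics are closer in
spirit to ours: fast convergence to the Gibbs measure implies replica symmetry
\cite{Fan}, and in spherical models strictly stable minima are not reached in
times independent of the size \cite{HS}. We know of no earlier lower bound on
the waiting-time dependence of the infinite Ising system below $T_c$.

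Here we prove such a bound in the whole spin-glass phase, for all waiting
times, and with no assumption on the form of the long-time solution.

\vspace{1cm}

We place Ising spins on the $N$ vertices of a graph in which every vertex has
$(1+o(1))D$ neighbours, and let $D\to\infty$. This includes the hypercubic cell
($N=2^D$) and the SK model ($N=D+1$). The Hamiltonian is
\[
H=-\sum_{\la ij\ra}J_{ij}\sigma_i\sigma_j-b\sum_i\sigma_i .
\]
The variables $\sqrt D\,J_{ij}$ are independent, with a fixed symmetric law of
unit variance and finite fourth moment, for instance $\pm1$ or Gaussian. We
write
\[
\beta=1/T,\qquad f(y)=\tanh\beta(y+b),\qquad h_i=\sum_jJ_{ij}\sigma_j .
\]
The initial spins are independent and unbiased. Each spin is updated at the
times of a Poisson clock of rate one, and takes a new value with mean $f(h_i)$.
The symbol $\E$ averages over couplings, initial condition and noise. The
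letter $\kappa$ denotes constants that may change from line to line.

Summing over the updates of spin $i$, we define the martingale
\begin{equation}
M_i(t)=\sum_{u\le t}\,[\sigma_i(u)-f(h_i(u))].
\label{M}
\end{equation}
Differentiating the probability of a trajectory shows that the linear response
of an observable $O$ to a field $\phi(u)$ on spin $i$ is
$\beta\,\E[O\int\phi\,dM_i]$ (cf.\ \cite{Chatelain}). The local susceptibility
at time $t$, for a field switched on at time $s$, is thus
\[
\chi_D(t,s)=\frac{\beta}{N}\sum_i\E\big[\sigma_i(t)\,(M_i(t)-M_i(s))\big].
\]
For $b=0$, reversing spin $j$ together with its couplings shows that the terms
$\E[\sigma_i\,dM_j]$ with $i\neq j$ vanish. In that case $\chi_D(t,s)$ is the
zero field cooled magnetization per unit field, and $\chi_D(t,0)-\chi_D(t,s)$
is the thermoremanent one.

Let $Z$ be a standard Gaussian variable. By the spin-glass phase we mean the
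set of $(\beta,b)$ such that
\begin{equation}
\E f'(\sqrt q Z)^2>1\quad\text{for every $q\in[0,1]$ with}\quad
q=\E f(\sqrt qZ)^2 .
\label{AT}
\end{equation}
This is the de Almeida--Thouless instability \cite{AT}. For $b=0$ it is exactly
$T<1$: the solution $q=0$ gives $\beta^2>1$, and a solution $q>0$ satisfies the
inequality automatically, because the Gaussian Poincar\'e inequality is strict
for a non-affine function.

We take the limit of large size first, which removes finite-size effects. With
$\chi=\lim_D\chi_D$, the dependence on age that remains at time $t_w$ is
\[
\cA(t_w)=\sup_{t_w'\ge t_w}\ \sup_{t\ge0}\
\big|\chi(t_w+t,t_w)-\chi(t_w'+t,t_w')\big| .
\]
In an ordinary transient this quantity decays exponentially.

\medskip\noindent{\bf Theorem.} {\it The limit $\chi$ exists and depends only on
$\beta$ and $b$. If (\ref{AT}) holds, in particular if $b=0$ and $T<1$, there
is $c_0=c_0(\beta,b)>0$ such that
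\begin{equation}
\cA(t_w)\ \ge\ c_0\,(1+t_w)^{-3/2}\qquad\text{for all }t_w\ge0 .
\label{main}
\end{equation}
More precisely, one of the following holds.

(a) $\inf_{t_w}\cA(t_w)>0$.

(b) As $t_w\to\infty$, $\chi(t_w+t,t_w)$ converges uniformly in $t$ to a
function $\chi_\infty(t)$, and for all $t_w$
\[
\limsup_{t\to\infty}\,[\chi(t_w+t,t_w)-\chi_\infty(t)]\ \ge\ c_0(1+t_w)^{-3/2}.
\]
Moreover $\limsup_{t\to\infty}[\chi(t,0)-\chi(t,t_w)]>0$ for all large $t_w$.}

\medskip
The long-term memory is called weak when $\chi(t,0)-\chi(t,t_w)\to0$ as
$t\to\infty$ for each $t_w$, as reported in Ref.~\cite{CKR}. By the theorem,
weak long-term memory implies (a).

The proof begins with a reduction to a single spin and a bound on the violation
of detailed balance. We then suppose that (a) fails. In that case the spin
acquires a frozen magnetization, which satisfies a stability condition and
therefore must keep a permanent memory of its past. The main step is inequality
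(\ref{key}) below, which prevents this memory from ending quickly.

\vspace{1cm}

The single-spin process is the usual one of dynamical mean-field theory
\cite{SZ,EO,Szamel}. Related limits have been proved for Langevin dynamics,
asymmetric couplings and ordered sweeps \cite{limits}. We include a cavity
proof that covers the present graphs and dynamics.

Let $\Gamma=(C,G)$ be a pair of functions of $0\le s\le t$, where $C$ is a
covariance and $G(t,0)=0$. Let $\xi_t$ be a centred Gaussian process with
covariance $C$. One spin, initially unbiased, is updated at rate one in the
field
\begin{equation}
h_t=\xi_t+\int_0^t\sigma_u\,d_uG(t,u).
\label{single}
\end{equation}
Since $\sigma$ is a step function, the integral is a finite sum of increments
of $G$. We define $M$ as in (\ref{M}) and put
$\Phi\Gamma=(\E\sigma_t\sigma_s,\ \beta\,\E\sigma_tM_s)$.

Fix the update times $u_1<\dots<u_n\le t$, and let $u_0=0$. Each component of
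$\Phi\Gamma(t,s)$ is then a sum, over the spin values, of Gaussian averages of
functions of $n$ fields whose first two derivatives are bounded by $\kappa^n$.
Interpolating linearly between two covariances and two means gives
\begin{equation}
|\Phi\Gamma-\Phi\Gamma'|(t,s)\le
\E\Big[\kappa^n\sum_{k=1}^n\sum_{l=0}^k|\Gamma-\Gamma'|(u_k,u_l)\Big],
\label{lip}
\end{equation}
where the average is over the update times. On a bounded time interval the
right side is at most $\kappa\int_0^t\sup_{v\le u}|\Gamma-\Gamma'|(u,v)\,du$.
Hence the iterates of $\Phi$, started from $(1,0)$, converge to the unique
locally bounded fixed point. From now on $\Gamma$ is this fixed point. It is
Lipschitz, $\xi$ and $h$ have continuous versions, and we write
\[
G(t,s)=\int_0^sR(t,u)\,du,\qquad \chi(t,s)=\int_s^tR(t,u)\,du,
\qquad |R|\le2\beta .
\]

The response $R$ is non-negative. To see this, realize an update by choosing
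$+1$ when a uniform mark is below $(1+f(h))/2$. Let $\cF_s$ be generated by the
{\it whole} process $\xi$, the initial spin, and the clock and marks up to time
$s$. Then $M$ is an $\cF_s$-martingale. If $G(t,\cdot)$ is nondecreasing for
every $t$, each field (\ref{single}) is nondecreasing in the earlier spins. For
fixed $\xi$, clock and marks, a positive field added during $(u,u']$ can then
only raise the later spins. Differentiating in this field gives
\begin{equation}
\E[B\,\sigma_t\,(M_{u'}-M_u)]\ge0\qquad(u\le u'\le t)
\label{pos}
\end{equation}
for every bounded $\cF_u$-measurable $B\ge0$. Taking $B=1$ shows that $\Phi$
preserves the monotonicity of $G$. So $R\ge0$, and (\ref{pos}) holds at the
fixed point.

We now show that this process is the limit of the finite system. Put
$X_j=(\sigma_j(t)\sigma_j(s),\,\beta\sigma_j(t)M_j(s))$. For a set $U$ of
$(1+o(1))D$ vertices put $\Gamma_U=D^{-1}\sum_{j\in U}X_j$. Let $e(t)$ be the
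supremum of $\limsup_D\|\Gamma_U(t',s)-\Gamma(t',s)\|_{L^2}$ over
$s\le t'\le t$ and over all admissible sequences of graphs and sets. It is
finite and nondecreasing.

Take a set $S$ of two vertices, and fix their update times and spin values on a
bounded interval $[0,t_0]$. They act on each other vertex $j$ through the field
$k_j(u)=\sum_{i\in S}J_{ij}\sigma_i(u)$. Relative to the cavity dynamics, in
which $S$ is deleted, the other trajectories have a density ${\cal L}$ with
\[
\log{\cal L}=\beta\sum_j\int_0^{t_0}k_j\,dM_j
-\frac{\beta^2}{2}\sum_{j,u}k_j(u)^2\,[1-f(h_j(u))^2]
+O\Big(\sum_{j,u}|k_j(u)|^3\Big).
\]
Here $u$ runs over the updates of $j$, and $h_j,M_j$ are cavity quantities.
Under the cavity law the couplings to $S$ are independent of these quantities.

The remainder is $O(D^{-1/2})$ in mean, and so is the error made in replacing
$k_j^2$ by its average over the couplings. The martingales
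$(\int\sigma_i\,dM_j)^2-\sum_u[1-f(h_j(u))^2]$ are orthogonal for different
$j$, because they have no common jumps. Therefore, in probability,
\[
\log{\cal L}=\sum_{i\in S}\Big(\beta V_i-\frac{\beta^2}{2}\,
{\rm Var}_J\,V_i\Big)+o(1),\qquad
V_i=\sum_jJ_{ij}\int_0^{t_0}\sigma_i\,dM_j ,
\]
where ${\rm Var}_J$ is the variance given the cavity trajectories.

Given these trajectories, Lyapunov's central limit theorem applies to $V_i$
jointly with the fields $h_i(u)$ at finitely many times. The vectors of the two
sites are asymptotically independent, as a bond inside $S$ contributes $o(1)$.
The covariances are tight, and along any subsequence on which they converge in
law, both ${\cal L}$ and its limit have mean one. Thus ${\cal L}$ is uniformly
integrable, and its effect is that of a Gaussian tilt. It shifts the mean of
$h_i(u)$ by
\[
\frac{\beta}{D}\sum_{j\sim i}\sigma_j(u)\int_0^{t_0}\sigma_i\,dM_j .
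\]
The part of the integral beyond $u$ contributes $O(D^{-1/2})$, again by
orthogonality. The rest is the memory term of (\ref{single}) for the kernel
$\Gamma_i$, defined as $\Gamma_U$ in the cavity system with $U$ the
neighbours of $i$.

Up to $o(1)$, the two spins $i,i'$ are therefore conditionally independent
single-spin processes driven by $\Gamma_i$ and $\Gamma_{i'}$. For either
component,
\[
|\E(X_i-\Gamma)(X_{i'}-\Gamma)|\le
\|\Phi\Gamma_i-\Gamma\|_{L^2}\,\|\Phi\Gamma_{i'}-\Gamma\|_{L^2}+o(1).
\]
The cavity graphs are admissible, and the pair was arbitrary. Expanding
$\E(\Gamma_U-\Gamma)^2$ and using (\ref{lip}) and Fatou's lemma, we get
$e(t)\le\kappa\int_0^te(u)\,du$, so $e=0$. It follows that the clock, the spin
values, and the fields at the update times and at finitely many fixed times
converge in law to those of the single-spin process, uniformly in the site. In
particular $\chi_D\to\chi$.

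\vspace{1cm}

Next we show that detailed balance holds over bounded intervals at late times.
The idea of controlling its violation by the entropy production is due to
Cugliandolo, Dean and Kurchan \cite{CDK}. Summing over updates, define
\[
\hat M_t=\sum_{u\le t}\,[\sigma_{u-}-f(h_u)],\qquad\text{so that}\qquad
\sigma_t-\sigma_0=M_t-\hat M_t .
\]
Call $O_u$ a {\it future} observable if it is a measurable function of $u$ and
of $(\sigma_v,h_v)_{v\ge u}$. We claim that for fixed $L$ and $s$, and for
$B=1$ or $B=\sigma_s$,
\begin{equation}
\lim_{t\to\infty}\ \sup_{O\ \text{future},\ |O|\le1}\
\Big|\E\Big[B\int_t^{t+L}O_u\,d\hat M_u\Big]\Big|=0 .
\label{diss}
\end{equation}

In the finite system, condition on the couplings and on the configuration at
time $s$. Let $I(u)$ be the relative entropy of the resulting law at time
$u\ge s$ with respect to the Gibbs measure. Then
$I(s)\le N\log2+2\beta\max|H|$. Its mean is $O(N)$, by Hoeffding's inequality
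for the signs of the couplings and a union bound.

Let $\Delta_i(u)$ be the conditional mean of $\sigma_i(u)$ given also the other
spins at time $u$, minus $f(h_i(u))$. Resampling spin $i$ lowers $I$ by the
mean relative entropy of its conditional law. By Pinsker's inequality this is
at least half the mean of $\Delta_i^2$. Convexity of the relative entropy then
gives
\[
\int_s^\infty\epsilon_D(u)^2\,du\le\kappa,\qquad
\epsilon_D(u)^2=\frac1N\sum_i\E\Delta_i(u)^2 .
\]

An update of spin $i$ erases its old value, so what follows depends on the past
only through the other spins. The site average of the finite-system version of
the expectation in (\ref{diss}) is thus at most $\int_t^{t+L}\epsilon_D\,du$.
Along a subsequence, $\epsilon_D^2\,du$ converges vaguely to a finite measure
$\eta$. The expectation in (\ref{diss}) is then at most
$(L\,\eta[t,t+L])^{1/2}$ whenever $O$ depends on the trajectory continuously
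through finitely many fixed times. Bounded approximation extends this bound to
all future $O$, which proves (\ref{diss}).

Since $R(t,u)-\beta\,\partial_uC(t,u)=\beta\,\partial_u\E[\sigma_t\hat M_u]$,
taking $O_u=\pm\sigma_t$ gives the fluctuation-dissipation relation
\begin{equation}
\lim_{t\to\infty}\int_{t-L}^t|R(t,u)-\beta\,\partial_uC(t,u)|\,du=0 .
\label{fdt}
\end{equation}
Taking $B=\sigma_s$ and $O=1$ gives $C(t+\tau,s)-C(t,s)\to0$ for fixed $s$ and
$\tau$.

\vspace{1cm}

From now on we suppose that (a) fails. By the Cauchy criterion there is a
function $\chi_\infty$ such that
\[
a(s)=\sup_{s'\ge s}\ \sup_{\tau\ge0}|\chi(s'+\tau,s')-\chi_\infty(\tau)|
\longrightarrow0\qquad(s\to\infty).
\]
By (\ref{fdt}), $C(t+\tau,t)\to1-\chi_\infty(\tau)/\beta$. Since $R\ge0$, this
limit has the form $q+c(\tau)$ with $c$ decreasing to zero, and
$\chi_\infty(\infty)=\beta(1-q)$. Also $q\in[0,1]$, because $C$ is a
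correlation function. For $s\le t-K$ we have
\begin{equation}
\int_s^{t-K}R(t,u)\,du=\chi(t,s)-\chi(t,t-K)\le\beta c(K)+2a(s).
\label{tail}
\end{equation}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product in
$L^2$. Let $\cH$ be the closed span of the random variables $\sigma_t$. The map
$\sigma_t\mapsto\xi_t$ extends to a linear isometry $x\mapsto\xi(x)$ from $\cH$
to centred Gaussian variables.

Choose $t_n\to\infty$ such that $\sigma_{t_n}$ converges weakly,
$\sigma_{t_n}\weak m\in\cH$. By the remark after (\ref{fdt}),
$\sigma_{t_n+\tau}\weak m$ for every real $\tau$. The {\it permanent memory}
$r$ is defined by
\begin{equation}
\int_0^sr(u)\,du=\beta\,\E[mM_s]=\lim_nG(t_n+\tau,s),\qquad0\le r\le2\beta .
\label{r}
\end{equation}
We have $\chi(t_n,s)-\chi(t_n,s')\to\int_s^{s'}r$. Letting $s'\to\infty$ gives
\begin{equation}
\rho(s):=\int_s^\infty r(u)\,du=\lim_n\chi(t_n,s)-\chi_\infty(\infty)<\infty .
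\label{rho}
\end{equation}
All of (b), and hence the theorem, will follow from
$\rho(s)\ge c_0(1+s)^{-3/2}$.

Let $w=\int_0^\infty r(u)\sigma_u\,du\in\cH$. Below, $t$ stands for $t_n+\tau$
with $\tau$ fixed. For fixed $K\ge0$, with $\sigma=0$ at negative times,
\begin{equation}
\int_0^{t-K}R(t,u)\sigma_u\,du=w+\int_K^\infty\sigma_{t-v}\,d\chi_\infty(v)+o(1)
\quad\text{in }L^2 .
\label{split}
\end{equation}
To prove this, cut the left side at $s$ and at $t-K'$. Use (\ref{r}) on the
first piece, (\ref{tail}) on the second, and the convergence of $\chi$ on the
third, recalling that $\sigma$ has at most a Poisson number of jumps in any
interval. Then let $s,K'\to\infty$.

Let $m_n$ and $\bar h_n$ be the averages of $\sigma$ and $h$ over
$[t_n+\ell_n,t_n+2\ell_n]$. Let $m_n^-$ be the average of $\sigma$ over
$[t_n-2\ell_n,t_n-\ell_n]$, and put $y_n=\xi(m_n)+w$. If $\ell_n\to\infty$
slowly enough, then
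\begin{equation}
\begin{gathered}
m_n\weak m,\qquad\|m_n\|^2\to q,\qquad\la m_n,\sigma_{t_n+\tau}\ra\to q,\\
\|m_n-m_n^-\|\to0,\qquad\|\bar h_n-\beta(1-q)m_n-y_n\|\to0 .
\end{gathered}
\label{windows}
\end{equation}
Indeed, for a fixed window length these relations hold as $n\to\infty$, up to
errors that vanish as the length grows. This follows from the convergence of
$C$ and from (\ref{split}) with $K=0$, and a diagonal choice gives $\ell_n$.
In particular, the average of $\sigma$ over any interval of length $K$ at a
fixed distance from $t_n$ is within $o_K(1)+o(1)$ of $m_n$ in $L^2$. Here
$o_K(1)$ vanishes as $K\to\infty$.

Call $B_n$ {\it slow} if it is a fixed bounded Lipschitz function of
$(m_n,y_n)$. By (\ref{windows}) it is within $o(1)$ in $L^2$ of an
$\cF_{t_n-\ell_n}$-measurable variable, and also of a function of the
trajectory after $t_n+\ell_n$. The martingale property and (\ref{diss}) give
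\begin{equation}
\E\Big[B_n\int_{t-K}^tO_u\,dM_u\Big]\to0,\qquad
\E\Big[B_n\int_{t-K}^tO'_u\,d\hat M_u\Big]\to0
\label{slow}
\end{equation}
for uniformly bounded predictable $O$ and future $O'$. Taking $O=O'=1$ and
averaging over the lower limit, we obtain
\begin{equation}
\E[B_n(\sigma_t-m_n)]\to0 .
\label{slow2}
\end{equation}

\vspace{1cm}

The frozen magnetization obeys a local equilibrium relation and a stability
condition. Firstly, we prove that
\begin{equation}
\|m_n-f(y_n)\|\to0 .
\label{tap}
\end{equation}
The argument is a non-stationary version of the cancellation between a spin
flip and its reaction field that holds in equilibrium (see \cite{Szamel}). For
$u\le t$ let
\[
g_u=\xi_t+\int_0^uR(t,v)\sigma_v\,dv=h_t-\int_u^tR(t,v)\sigma_v\,dv ,
\]
\[
Y_u=f\big(g_u+\beta[1-C(t,u)]\sigma_u\big)-\sigma_u .
\]
Then $Y_t=f(h_t)-\sigma_t$. Between updates,
$|dY_u|\le\beta|R(t,u)-\beta\partial_uC(t,u)|\,du$. At an update, $Y$ jumps by
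$O_u(\sigma_u-\sigma_{u-})=O_u(dM_u-d\hat M_u)$, where $O_u$ is a bounded
function of $u$ and $g_u$. The two expressions for $g_u$ show that $O_u$ is
both predictable and future. By (\ref{fdt}) and (\ref{slow}),
$\E[B_n(Y_t-Y_{t-v})]\to0$ for slow $B_n$ and fixed $v$.

Define
\[
\Lambda(\mu,y)=\sum_\pm\frac{1\pm\mu}{2}\,\big[f(y\pm\beta(1-q))\mp1\big].
\]
For $v\ge K$, (\ref{split}) shows that $Y_{t-v}$ is within
$2\beta^2c(K)+o(1)$ of $\Lambda(\sigma_{t-v},\xi_t+w)$ in $L^2$. As $\Lambda$
is affine in $\mu$, averaging over $v\in[K,2K]$ and letting $K\to\infty$ gives
\[
\E\big[B_n(f(h_t)-\sigma_t)\big]
-\E\big[B_n\,\Lambda\big(m_n,\,y_n+\xi(\sigma_t-m_n)\big)\big]\to0 .
\]

We average this over $\tau\in[0,L]$. The first term is then $O(L^{-1/2})$,
since $\sigma_t-\int_0^t(f(h_u)-\sigma_u)\,du$ is a martingale with bounded
jumps at rate one. In the second term, the covariance of the Gaussian process
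$\xi(\sigma_{t_n+\tau}-m_n)$ tends to $c(|\tau-\tau'|)$, which vanishes at
large lags. So for each real $y$ the time average of $f(y+\xi(\sigma_t-m_n))$
tends to $\E f(y+\sqrt{1-q}\,Z)$ in $L^2$, as $n\to\infty$ and then
$L\to\infty$. Since $f$ is Lipschitz and $y_n$ is tight, the same holds at the
random points $y_n\pm\beta(1-q)$. Hence
\[
\E[B_n\bar\Lambda(m_n,y_n)]\to0,\qquad
\bar\Lambda(\mu,y)=\E_Z\Lambda(\mu,y+\sqrt{1-q}\,Z).
\]

The function $\bar\Lambda$ is affine in $\mu$, with slope at most
$\tanh(\beta^2)-1<0$, and it vanishes at $\mu=f(y)$. The last fact is immediate
if $q=1$. Otherwise, give $\sigma$ the mean $f(y)$ and put
$h=y+\beta(1-q)\sigma+\sqrt{1-q}\,Z$. Their joint density is proportional to
\[
\exp\Big[\beta\sigma(h+b)-\frac{(h-y)^2}{2(1-q)}\Big],
\]
so $\E[f(h)-\sigma]=0$, as required. The choice $B_n=m_n-f(y_n)$ now proves
(\ref{tap}).

We shall use a standard property of Gaussian variables. If $x_n\weak0$ in
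$\cH$, then $\xi(x_n)$ is asymptotically independent of every fixed random
variable, because such a variable can be approximated by a function of the
noise and of finitely many $\xi_t$. The same holds jointly for two such
sequences. With $Q=\|m\|^2$ and $y=\xi(m)+w$, it follows that $y_n$ converges
in law to $y+\sqrt{q-Q}\,Z$, with $Z$ independent of all fixed variables. By
(\ref{tap}),
\begin{equation}
m=\E_Zf(y+\sqrt{q-Q}\,Z),\qquad q=\E f(y+\sqrt{q-Q}\,Z)^2<1 .
\label{mq}
\end{equation}

Secondly, we prove the dynamical counterpart of Plefka's condition
\cite{Plefka},
\begin{equation}
\lambda:=\lim_n\E f'(y_n)^2=\E f'(y+\sqrt{q-Q}\,Z)^2\le1 .
\label{plefka}
\end{equation}
Let $F$ be a bounded function of $\xi(z)$ and of the spin trajectory up to time
$t$, with a bounded derivative $\partial F$ in its first argument. Gaussian
integration by parts, applied to $F$ times the probability of the trajectory,
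gives
\begin{equation}
\E[F\,\xi(x)]=\la z,x\ra\,\E[\partial F]
+\beta\,\E\Big[F\int_0^t\la\sigma_u,x\ra\,dM_u\Big]\qquad(x,z\in\cH).
\label{ibp}
\end{equation}

Fix $L$, and put $x_n=L^{-1}\int_0^L\sigma_{t_n+\tau}\,d\tau-m_n$ and
$\phi_n(u)=\la\sigma_u,x_n\ra$. Then $x_n\weak0$ and $\la x_n,m_n\ra\to0$.
Moreover, locally uniformly in $\tau$,
\[
\phi_n(t_n+\tau)\to\phi(\tau)=\frac1L\int_0^Lc(|\tau-\tau'|)\,d\tau'\ge0,
\qquad
\|x_n\|^2\to\gamma=\frac1L\int_0^L\phi .
\]
Here $\gamma>0$ because $c(0)=1-q>0$. Choose $s_n\le t_n/2$ tending to infinity
so slowly that $\int_0^{s_n}|\phi_n|\to0$, and set
\[
A_n=f'\Big(\xi(m_n)+\int_0^{s_n}r(u)\sigma_u\,du\Big)=f'(y_n)+o(1).
\]
By (\ref{ibp}),
\[
\E[A_n\sigma_t\,\xi(x_n)]=\int_{s_n}^tR_n(t,u)\phi_n(u)\,du+o(1),\qquad
R_n(t,u)\,du=\beta\,\E[A_n\sigma_t\,dM_u].
\]

Applying (\ref{pos}) to $A_n$ and to $\beta-A_n$ gives $0\le R_n\le\beta R$ for
$u\ge s_n$. By (\ref{tail}), the times $u<t-K'$ contribute $o_{K'}(1)+o(1)$ to
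the integral. On the remaining times we may replace $\phi_n$ by $\phi\ge0$, and
we obtain a lower bound by keeping only $u\in[t-K,t]$. Using (\ref{slow}),
(\ref{slow2}), (\ref{tap}) and $f'=\beta(1-f^2)$,
\begin{align*}
\int_{t-K}^tR_n(t,u)\,du
&\ge\frac{\beta}{K}\int_0^K\E[A_n\sigma_t(M_t-M_{t-v})]\,dv\\
&=\frac{\beta}{K}\int_0^K\E[A_n(1-\sigma_t\sigma_{t-v})]\,dv+o(1)\\
&=\beta\,\E[A_n(1-m_n^2)]+o_K(1)+o(1)=\lambda+o_K(1)+o(1).
\end{align*}

The variable $\xi(x_n)$ is asymptotically independent of $y_n$. Hence
$\E[A_nm_n\xi(x_n)]\to0$ and $\|A_n\xi(x_n)\|^2\to\lambda\gamma$. Averaging
over $\tau\in[0,L]$ and using the Cauchy--Schwarz inequality, we find
\[
(\lambda-o_K(1))\,\frac1L\int_0^L\min_{[\tau-K,\tau]}\phi\ d\tau\ \le\
\limsup_n\E[A_nx_n\xi(x_n)]\ \le\ \gamma\sqrt\lambda ,
\]
where $o_K(1)$ does not depend on $L$. On $[0,L]$ we have
$L\phi(\tau)=\int_0^\tau c+\int_0^{L-\tau}c$. So $\phi$ is concave there, and
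it lies between $\phi(0)$ and $2\phi(0)$, which gives $\phi\le2\gamma$. For
$\tau\ge K$, concavity gives
$\min_{[\tau-K,\tau]}\phi\ge(1-K/\tau)\phi(\tau)$. The average on the left is
therefore $\gamma(1-o(1))$ as $L\to\infty$. Letting $L$ and then $K$ tend to
infinity gives $\lambda\le\sqrt\lambda$, which is (\ref{plefka}).

If $Q<q$, then (\ref{mq}) and the strict Poincar\'e inequality in $Z$ give
$q-Q<\lambda(q-Q)$, contrary to (\ref{plefka}). Thus $Q=q$, and
\begin{equation}
m=f(y),\qquad y=\xi(m)+w,\qquad\E f'(y)=\beta(1-q),\qquad\E f'(y)^2\le1 .
\label{state}
\end{equation}
Taking $F=\sigma_t$ in (\ref{ibp}) gives
$\E[\sigma_t\xi(x)]=\la h_t-\xi_t,x\ra$. By (\ref{split}) its limit is
\begin{equation}
\E[m\,\xi(x)]=\la w,x\ra+\beta(1-q)\la m,x\ra\qquad(x\in\cH).
\label{onsager}
\end{equation}

If $r$ vanished identically, $y$ would be a centred Gaussian variable of
variance $q$, and (\ref{state}) would contradict (\ref{AT}). Therefore
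\begin{equation}
\rho(0)>0 .
\label{nonzero}
\end{equation}
This is the only place where the spin-glass condition is used.

\vspace{1cm}

We come to the main step. With $\kappa$ depending only on $\beta$, we claim
that
\begin{equation}
\int_s^\infty r(u)^2\,du\ \le\ \kappa\,\rho(s)^{8/3}\qquad\text{for all }s\ge0 .
\label{key}
\end{equation}
The reason is as follows. The memory created after time $s$ must contain some
of the spin's own thermal noise. On the other hand, (\ref{onsager}) and the
stability condition force it to be almost entirely a function of the Gaussian
field and of the earlier history.

Fix $s$ and write $\rho=\rho(s)$. We may assume $0<\rho\le1$, since
$0\le r\le2\beta$. Put
\[
\theta=\int_s^\infty r(u)\sigma_u\,du,\qquad y_s=y-\theta,\qquad
\nu=\|\theta-\E[\theta|\cF_s]\|^2 .
\]
Then $|\theta|\le\rho$, and $y_s$ is $\cF_s$-measurable.

We first bound $\nu$ from below. The variable $V=\int_s^\infty r\,dM$ satisfies
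$\E[V|\cF_s]=0$ and $\|V\|^2\le\int_s^\infty r^2$. By (\ref{r}),
\[
\int_s^\infty r^2=\beta\,\E[mV]
=\beta\,\E\big[\big(f(y_s+\theta)-f(y_s+\E[\theta|\cF_s])\big)V\big]
\le\beta^2\sqrt\nu\,\|V\| .
\]
Hence
\begin{equation}
\int_s^\infty r^2\le\beta^4\nu .
\label{noise}
\end{equation}

For the upper bound, let $\cH_s$ be the closed span of $\sigma_u$, $u\le s$.
Let $\cH'$ be any closed subspace with $\cH_s\subset\cH'\subset\cH$, and let
$P$ be the orthogonal projection on it. Let $\cG\subset\cF_s$ be generated by
$\xi(\cH')$, the initial spin, and the clock and marks up to time $s$. The
elements of $\cH_s$ are $\cG$-measurable, and $w-\theta\in\cH_s$. Put
\[
x=\theta-P\theta,\qquad d=m-Pm .
\]
The pair $(\xi(x),\xi(d))$ is independent of $\cG$, and $y_s-\xi(d)$ is
$\cG$-measurable. Equation (\ref{onsager}) and Gaussian integration by parts
given $\cG$ yield, respectively,
\[
\E[f(y)\xi(x)]=\|x\|^2+\la d,x\ra\,\E f'(y),\qquad
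\E[f(y_s)\xi(x)]=\la d,x\ra\,\E f'(y_s).
\]
Subtracting and expanding to first order in $\theta$, we get
\begin{equation}
\|x\|^2=\E[\theta W]+O(\rho^2\|x\|),\qquad
W=f'(y_s)\,\xi(x)-f''(y_s)\,\la d,x\ra .
\label{W}
\end{equation}

The variable $W$ is $\cF_s$-measurable. Integrating by parts again gives
$\E[W|\cG]=0$ and
\[
\|W\|^2=\|x\|^2\,\E f'(y_s)^2+\la d,x\ra^2\,\E f''(y_s)^2
\le\|x\|^2\,(1+\kappa\rho+\kappa\|d\|^2),
\]
where we used $\E f'(y)^2\le1$. Define
\[
\theta_1=\E[\theta|\cF_s]-\E[\theta|\cG],\qquad\omega=\theta-\E[\theta|\cG].
\]
Both have norm at most $\rho$, and $\|\omega\|^2=\|\theta_1\|^2+\nu$. Since
$\E[\theta W]=\E[\theta_1W]$, equation (\ref{W}) gives
$\|x\|\le\|\theta_1\|+\kappa\rho(\rho+\|d\|^2)$. Consequently
\begin{equation}
\nu\le2\rho\,(\|\omega\|-\|\theta_1\|)
\le2\rho\,(\|\omega\|-\|x\|)+\kappa\rho^2(\rho+\|d\|^2).
\label{nu}
\end{equation}

We now choose $\cH'$ according to the squared distance $\delta$ from $m$ to
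$\cH_s$.

If $\delta\le\rho^{2/3}$, take $\cH'=\cH_s$. Then $P\theta$ is
$\cG$-measurable, so $\|\omega\|\le\|x\|$. As $\|d\|^2=\delta$, (\ref{nu})
gives $\nu\le\kappa\rho^2(\rho+\delta)\le\kappa\rho^{8/3}$.

If $\delta>\rho^{2/3}$, take $\cH'=\cH_s+\mathbb{R}m$. Then $d=0$ and $y_s$ is
$\cG$-measurable. We have $P\theta=\alpha m+z$ with $z\in\cH_s$ and
$|\alpha|\le\rho/\sqrt\delta$. Comparing $\theta$ with the $\cG$-measurable
variable $\alpha f(y_s)+z$ gives
\[
\|\omega\|\le\|x\|+|\alpha|\,\|f(y)-f(y_s)\|\le\|x\|+\beta\rho^2/\sqrt\delta .
\]
Now (\ref{nu}) gives $\nu\le\kappa\rho^3(1+\delta^{-1/2})\le\kappa\rho^{8/3}$.

In both cases, (\ref{noise}) proves (\ref{key}).

It remains to integrate this inequality. The function $\rho$ is continuous and
decreases to zero. By (\ref{nonzero}) we can choose $0=s_0<s_1<\dots$ with
$\rho(s_k)=2^{-k}\rho(0)>0$. By the Cauchy--Schwarz inequality and (\ref{key}),
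\[
\tfrac14\rho(s_k)^2=\Big(\int_{s_k}^{s_{k+1}}r\Big)^2
\le\kappa\,s_{k+1}\,\rho(s_k)^{8/3}.
\]
Thus $\rho(s_k)\ge(4\kappa s_{k+1})^{-3/2}$, and in particular $s_k\to\infty$.
For $s\in[s_{k+1},s_{k+2}]$ this gives
$\rho(s)\ge\rho(s_k)/4\ge\frac14(4\kappa s)^{-3/2}$, while
$\rho(s)\ge\rho(0)/2$ for $s\le s_1$. Hence $\rho(s)\ge c_0(1+s)^{-3/2}$ for
all $s$.

By (\ref{rho}) this is the first assertion of (b). The second follows from
$\chi(t_n,0)-\chi(t_n,t_w)\to\rho(0)-\rho(t_w)$. Each of (a) and (b) implies
(\ref{main}), and the theorem is proved.

\vspace{1cm}

In conclusion, the waiting-time dependence of the response seen in
Ref.~\cite{CKR} survives the limit of infinite dimension and is not an ordinary
transient. It is the same for the hypercubic cell and for the SK model.
Throughout the spin-glass phase it cannot decay exponentially, as a stretched
exponential, or with an exponent larger than $3/2$. Either it keeps a finite
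amplitude for ever, as in the theory of Ref.~\cite{CK94}, or fields applied at
arbitrarily late times leave a permanent remanence with a power-law tail. We
have not determined which alternative occurs, and we do not claim that the
exponent $3/2$ is optimal.

\end{document}
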